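\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

{\theoremstyle{definition}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{cor}[thm]{Corollary}
    \newtheorem{defn}[thm]{Definition}
    \newtheorem{note}[thm]{Note}
    \newtheorem{alg}[thm]{Algorithm}
    \newtheorem{rem}[thm]{Remark}
    \newtheorem{exmp}[thm]{Example}
}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}

\title{Strong factorization for classical root systems\\ and triangular maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the strong factorization conjecture, in every dimension, for two
classes of birational maps.

Every birational morphism from the toric variety of Weyl chambers of type
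\(A\), \(B\) or \(C\) to a smooth variety is a composition of blowing-ups
with smooth centers of codimension two. Oda's conjecture holds for regular
fans cut out by the roots of a classical root system. In characteristic
zero, strong factorization also lifts to towers of projective bundles, so it
holds for all de Jonqui\`eres transformations.
\end{abstract}

\section*{Introduction}

Any regular refinement of a regular fan is dominated by a sequence of
combinatorial blowing-ups \cite{DCP85}. Sequences of this kind also give
embedded desingularizations of toric varieties \cite{BE}. However, a
birational morphism between smooth varieties of dimension at least three need
not be itself a sequence of blowing-ups with smooth centers.

The strong factorization conjecture goes back to Hironaka \cite{Hir}, and to
Oda \cite{Oda} in the toric case. It says that a birational map between smooth
complete varieties becomes an isomorphism after blowing up smooth centers on
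both sides. Here we prove it, with no restriction on the dimension, for toric
varieties whose cones are defined by classical roots, and for maps between
towers of projective bundles which are linear on the fibers.

Weak factorization, where blowing-ups and blowing-downs may alternate, was
proved in \cite{Wlo,Mor} for toric varieties and in \cite{AKMW} in
characteristic zero. The local form of the strong conjecture is a theorem of
Karu \cite{Karu}, and a conjectural global algorithm is studied in \cite{DSK}.
In \cite{AP} the toric conjecture is proved for weighted blowing-ups, which
pass through singular varieties.

With smooth centers, the conjecture has recently been proved in dimension
three by Tschinkel and Zhang \cite{TZ}. As far as we know it is open in every
higher dimension.

The earlier result closest to our toric theorem is that the nested set fans of
a matroid refine to the maximal one by star subdivisions \cite{DCP95,FM}. It
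relies on a building set, which prescribes the centers. We need no such
structure, and we assume neither projectivity nor completeness. For instance,
our theorem applies to all smooth generalized permutohedra of classical type.
\medskip

The difficulty is that a center lies in many cones, and a subdivision which
improves one of them may spoil another. We define a function \(\inv\) on
two-dimensional cones whose maximum gives a center that is good in all of them
at once. Choosing centers by a resolution function is the usual method in
desingularization, as in \cite{BE}. The idea of finding a simultaneously good
center by descent comes from \cite{TZ}. Their descent takes place in a plane,
while ours takes place in a graph attached to each cone, and this is why it
works in any dimension.

We do not prove the conjecture in general. Our toric theorem covers all cones
defined by inequalities with at most two terms \(\pm x_i\). We show in
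proposition~\ref{PropThree} that allowing three terms already gives the whole
of Oda's conjecture.
\medskip

In the first two sections we introduce fans of classical type and describe
their cones by graphs. The third section contains the descent. The fourth,
which is independent of the previous ones, treats projective bundles. The
algorithm and the main theorems (\ref{ThWeyl}, \ref{ThOda} and \ref{ThTower})
are in the last section.

\section*{Notation and first definitions}

\begin{note}
The ground field \(k\) is algebraically closed. Its characteristic is
arbitrary unless we say otherwise.

A \emph{blowing-up sequence} is a finite composition of blowing-ups of smooth
varieties along smooth closed centers. A \emph{strong factorization} of a
birational map \(\varphi:X\dashrightarrow Y\) is a pair of blowing-up sequences
\(f:Z\to X\) and \(g:Z\to Y\) with \(\varphi=g\circ f^{-1}\).
\end{note}

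\begin{note} \label{NoteStar}
Fans are finite, but not necessarily complete or pure. We write \(X(\Sigma)\)
for the toric variety of \(\Sigma\). An \emph{edge} is a cone of dimension two.

Let \(\sigma=\langle e_1,\ldots,e_d\rangle\) be a regular cone, given by its
primitive generators. Let \(\beta_1,\ldots,\beta_d\) be the dual basis of
linear forms on the span of \(\sigma\). The \emph{star subdivision} of a
regular fan along an edge \(\langle e_a,e_b\rangle\) inserts the ray through
\(e_a+e_b\). It replaces each cone \(\sigma\) containing the edge by the
regular cones
\begin{equation*}
    \sigma\cap\{\beta_a-\beta_b\geq 0\},\qquad
    \sigma\cap\{\beta_a-\beta_b\leq 0\}
\end{equation*}
and their faces. On \(X(\Sigma)\) this is the blowing-up of a smooth orbit
closure of codimension two.
\end{note}

\section{Fans of classical type.}

Let \(x_1,\ldots,x_n\) be the coordinates of \(\RR^n\). From now on
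\((N,\Phi)\) is one of the following pairs of a lattice and a root system,
where \(i\neq j\):
\begin{equation*}
\begin{array}{lll}
A_n: & N=\ZZ^n, & \Phi=\{\pm x_i,\ x_i-x_j\},\\[2pt]
B_n: & N=\ZZ^n, & \Phi=\{\pm x_i,\ \pm x_i\pm x_j\},\\[2pt]
C_n: & N=\ZZ^n+\ZZ(\frac12,\ldots,\frac12),\quad &
       \Phi=\{\pm 2x_i,\ \pm x_i\pm x_j\}.
\end{array}
\end{equation*}
In each case \(\Phi\) generates the dual lattice of \(N\), and every base of
simple roots is a basis of that lattice. Hence the roots are primitive, and
the root hyperplanes cut out a regular complete fan \(\Sigma_\Phi\), the
\emph{Weyl fan}. In type \(A\) the variety \(X(\Sigma_\Phi)\) is the
Losev--Manin space, see \cite{BB}.

\begin{defn}
A \emph{\(\Phi\)-cone} is a strictly convex cone defined by inequalities
\(\alpha\geq 0\) with \(\alpha\in\Phi\). A \emph{\(\Phi\)-fan} is a fan of
\(\Phi\)-cones which is regular with respect to \(N\).
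\end{defn}

Since \(\Phi=-\Phi\), the faces of a \(\Phi\)-cone are \(\Phi\)-cones.

\begin{rem} \label{RemD}
The same definition applies to the system \(D_n=\{\pm x_i\pm x_j\}\). It is
contained in \(C_n\) and generates the same lattice. So every \(D_n\)-fan is a
\(C_n\)-fan.
\end{rem}

\begin{lem} \label{LemUnion}
A strictly convex polyhedral cone \(\sigma\) is a \(\Phi\)-cone if and only if
it is a union of cones of \(\Sigma_\Phi\). In particular the rays of a
\(\Phi\)-fan are rays of \(\Sigma_\Phi\).
\end{lem}

\begin{proof}
The sign of a root is constant on the relative interior of each cone of
\(\Sigma_\Phi\). This gives one implication.

Conversely, let \(\sigma\) be a union of cones of \(\Sigma_\Phi\). Then so is
each face of \(\sigma\). The span of each face is therefore the span of a cone
of \(\Sigma_\Phi\), which is an intersection of root hyperplanes. In particular
this holds for the span of \(\sigma\), and for each facet there is a root which
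vanishes on the facet and not on \(\sigma\). These equations and inequalities
define \(\sigma\).
\end{proof}

The next lemma lets us regard any \(\Phi\)-cone as a cone of maximal dimension.

\begin{lem} \label{LemRestrict}
Let \(L\neq 0\) be an intersection of root hyperplanes. There are coordinates
\(y_1,\ldots,y_d\) on \(L\) and a partition
\(\{1,\ldots,n\}=I_0\sqcup I_1\sqcup\cdots\sqcup I_d\), where only \(I_0\) may
be empty, such that on \(L\)
\begin{equation*}
    x_i=0\quad (i\in I_0),\qquad x_i=\pm y_a\quad (i\in I_a,\ a\geq 1).
\end{equation*}
In type \(A\) all the signs are positive.

Let \((N_L,\Phi_L)\) be the pair of rank \(d\) in the coordinates \(y_a\) which
has type \(B\) if \(\Phi\) has type \(C\) and \(I_0\neq\emptyset\), and has the
type of \(\Phi\) otherwise. Then:
\begin{enumerate}
    \item \(N\cap L=N_L\).
    \item Every element of \(\Phi_L\) is the restriction of a root.
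    \item Every nonzero restriction of a root is a positive multiple of an
    element of \(\Phi_L\).
\end{enumerate}
\end{lem}

\begin{proof}
The space \(L\) is given by equations \(x_i=0\) and \(x_i=\pm x_j\), with
positive signs in type \(A\). This gives the partition and the coordinates.

Assume that \(\Phi\) has type \(C\) and that there is \(j\in I_0\). A vector of
\(N\) with \(x_j=0\) lies in \(\ZZ^n\), so (1) holds. The nonzero restrictions
of roots are \(\pm 2y_a\), \(\pm y_a\pm y_b\) and \(\pm y_a\), the last ones
coming from \(\pm x_i+x_j\). This proves (2) and (3). In the other cases the
assertions follow directly from the table.
\end{proof}

\section{Regular cones and graphs.}

We describe regular \(\Phi\)-cones by graphs. In type \(A\) this is the
description by tree posets of \cite{PRW}. In the other types it is a case of
the correspondence between sets of roots and signed graphs \cite{Zas}. We
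include the proofs, since we need the generators explicitly.
\medskip

Fix a regular \(\Phi\)-cone \(\sigma=\langle e_1,\ldots,e_d\rangle\) with span
\(L\neq 0\). The dual forms \(\beta_1,\ldots,\beta_d\) are the primitive inner
normals of its facets. By lemma~\ref{LemRestrict} they belong to \(\Phi_L\).

\begin{defn}
The graph \(G_\sigma\) has nodes \(1,\ldots,d\), and an extra node \(0\) if
\(\Phi_L\) has type \(A\) or \(B\). It has one \emph{arc} for each of the forms
\(\beta_1,\ldots,\beta_d\). A form \(\pm y_a\pm y_b\) joins \(a\) and \(b\), a
form \(\pm y_a\) joins \(a\) and \(0\), and a form \(\pm 2y_a\) is a loop at
\(a\).
\end{defn}

\begin{lem}
The graph \(G_\sigma\) is connected. It is a tree if \(\Phi_L\) has type \(A\)
or \(B\). It has exactly one cycle, possibly a loop, if \(\Phi_L\) has type
\(C\).
\end{lem}

\begin{proof}
Assume that \(G_\sigma\) is not connected, and let \(K\) be a component which
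does not contain the node \(0\). Consider the vector with \(y_a=\frac12\) for
\(a\in K\) and \(y_a=0\) otherwise. All the forms \(\beta_i\) take integer
values on it, but it is not in \(N_L\). This is impossible, since they are a
basis of the dual lattice. The rest follows by counting nodes and arcs.
\end{proof}

We say that \(\sigma\) is \emph{cyclic} if \(G_\sigma\) has a cycle of length at
least two.

\begin{note} \label{NoteTree}
Assume that \(\sigma\) is not cyclic. If there is a loop at a node \(r\), replace
it by an arc from \(r\) to a new node \(0\). In all cases we get a tree on
\(\{0,\ldots,d\}\), which we root at \(0\).

For \(a\geq 1\) let \(p(a)\) be the parent of \(a\), and let \(T_a\) be the set
formed by \(a\) and its descendants. Number the forms so that \(\beta_a\) joins
\(a\) and \(p(a)\). Set \(z_0=0\). Moving away from the root, we may choose
coordinates \(z_a=\pm y_a\) and signs \(\delta_a=\pm1\) such that
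\begin{equation} \label{EqTree}
    \beta_a=\delta_a\,(z_a-z_{p(a)}),\qquad e_a=\delta_a\mathbf{1}_{T_a}.
\end{equation}
Here \(\mathbf{1}_T\) is the vector with \(z_b=1\) for \(b\in T\) and \(z_b=0\)
otherwise, and the second formula follows from the first by duality. In type
\(A\) we take \(z_a=y_a\).

There is one exception to (\ref{EqTree}). If \(\Phi_L\) has type \(C\), then
\(r\) is the only child of \(0\) and
\begin{equation} \label{EqLoop}
    \beta_r=2\delta_rz_r,\qquad e_r=\tfrac12\delta_r\mathbf{1}_{T_r}.
\end{equation}
\end{note}

\begin{lem} \label{LemCycle}
Assume that \(\sigma\) is cyclic.
\begin{enumerate}
    \item If \(\beta_a\) is not an arc of the cycle, then \(e_a\in\ZZ^n\).

    \item If \(\beta_a=\lambda y_c+\mu y_{c'}\) is an arc of the cycle, then
    all the coordinates of \(e_a\) are \(\pm\frac12\). Moreover
    \(y_c(e_a)=\lambda/2\) and \(y_{c'}(e_a)=\mu/2\).

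    \item Removing two arcs \(\beta_a,\beta_b\) of the cycle leaves two
    components. The coordinates of \(e_a\) and \(e_b\) are equal on one of them
    and opposite on the other.
\end{enumerate}
\end{lem}

\begin{proof}
If the cycle has length \(m\), its arcs are \(m\) independent forms in \(m\)
coordinates. In (1) they all vanish on \(e_a\). Hence \(e_a\) has a zero
coordinate, and it lies in \(\ZZ^n\).

In (2) the other arcs form a spanning tree and vanish on \(e_a\). So all the
coordinates of \(e_a\) have the same absolute value. Now use
\(\beta_a(e_a)=1\) and \(\lambda,\mu=\pm1\).

In (3) the arcs of each component vanish on both vectors. So \(e_a=\pm e_b\) on
each component. The two signs are different, because \(e_a\) and \(e_b\) are
linearly independent.
\end{proof}

\section{The resolution function.}

For \(u,v\in N\) set
\begin{equation*}
    S(u)=\{i\mid x_i(u)\neq 0\},\qquad O(u,v)=\{i\mid x_i(u)x_i(v)<0\}.
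\end{equation*}

\begin{defn} \label{DefInv}
Let \(\tau=\langle u,v\rangle\) be an edge of a \(\Phi\)-fan. We define
\(\inv(\tau)\in\ZZ^2\) as follows.
\begin{itemize}
    \item If \(u,v\notin\ZZ^n\), then \(\inv(\tau)=(3,\ \#O(u,v))\).

    \item If one of \(u,v\) is in \(\ZZ^n\) and \(O(u,v)\neq\emptyset\), then
    \(\inv(\tau)=(2,\ -\#(S(u)\bigtriangleup S(v)))\), where
    \(\bigtriangleup\) is the symmetric difference.

    \item If \(S(u)\cap S(v)=\emptyset\), then
    \(\inv(\tau)=(1,\ \#S(u)+\#S(v))\). In type \(A\) we also require here that
    the nonzero coordinates of \(u\) and \(v\) have the same sign.

    \item In all other cases \(\inv(\tau)=(0,0)\).
\end{itemize}
The values are ordered lexicographically. We call the first entry the
\emph{class} of \(\tau\).
\end{defn}

\begin{rem} \label{RemWeights}
The value \(\inv(\tau)\) depends only on \(\tau\). It may be computed in the
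coordinates \(y_a\) or \(z_a\) of any cone containing \(\tau\), if the node
\(a\) is counted with weight \(\#I_a\). These weights are positive. So a strict
inclusion between sets of nodes gives a strict inequality between the
corresponding cardinalities.
\end{rem}

\begin{prop} \label{PropDescent}
Let \(\sigma\) be a nonzero regular \(\Phi\)-cone with span \(L\).
\begin{enumerate}
    \item If every edge of \(\sigma\) has class zero, then
    \(\sigma\in\Sigma_\Phi\).

    \item If \(\langle e_a,e_b\rangle\) has positive class and maximizes
    \(\inv\) among the edges of \(\sigma\), then \(\beta_a-\beta_b\in\Phi_L\).
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that \(\sigma\) is cyclic. By lemma~\ref{LemCycle} the edges of
class \(3\) correspond to the pairs of arcs of the cycle. So only (2) has to be
proved, and \(\beta_a,\beta_b\) are arcs of the cycle. Let \(P\) and \(Q\) be the
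components in \ref{LemCycle}(3), with \(e_a=e_b\) on \(P\) and \(e_a=-e_b\) on
\(Q\).

Suppose that \(P\) contains a third arc \(\beta_l\) of the cycle. It divides
\(P\) into two nonempty parts: \(P'\), lying between \(\beta_a\) and
\(\beta_l\), and \(P''\), lying between \(\beta_l\) and \(\beta_b\). Apply
\ref{LemCycle}(3) to \(\beta_a,\beta_l\). There are two possibilities.
\begin{itemize}
    \item We have \(e_l=-e_a\) on \(P''\cup Q\).
    \item We have \(e_l=-e_a\) on \(P'\) and \(e_l=e_a\) on \(P''\cup Q\). Then
    \(e_l=-e_b\) on \(P'\cup Q\).
\end{itemize}
In both cases some edge of \(\sigma\) has a larger value of \(\inv\), a
contradiction.

Therefore \(P\) contains a single node \(c\) of the cycle, and both arcs end at
\(c\). Since \(y_c(e_a)=y_c(e_b)\), lemma~\ref{LemCycle}(2) shows that \(y_c\)
has the same coefficient in \(\beta_a\) and in \(\beta_b\). So
\(\beta_a-\beta_b=\pm y_{c'}\pm y_{c''}\), where possibly \(c'=c''\). This form
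is not zero, hence it is a root of type \(C\).
\medskip

Assume now that \(\sigma\) is not cyclic, and use the notation of
\ref{NoteTree}. At most one generator lies outside \(\ZZ^n\), so no edge has
class \(3\). Call two nodes \emph{comparable} if one descends from the other. By
(\ref{EqTree}) and (\ref{EqLoop}):
\begin{itemize}
    \item \(\langle e_a,e_b\rangle\) has class \(2\) exactly when \(a,b\) are
    comparable and \(\delta_a\neq\delta_b\);
    \item it has class \(1\) exactly when \(a,b\) are not comparable and, in
    type \(A\), \(\delta_a=\delta_b\).
\end{itemize}

\emph{The maximum has class \(2\).} Say that \(b\) descends from \(a\). If a node
\(c\) lies strictly between them, then \(\delta_c\) differs from one of
\(\delta_a,\delta_b\). So one of \(\langle e_a,e_c\rangle\),
\(\langle e_c,e_b\rangle\) has class \(2\). Both \(T_a\setminus T_c\) and
\(T_c\setminus T_b\) are proper subsets of \(T_a\setminus T_b\), which
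contradicts maximality.

Hence \(p(b)=a\). If \(\beta_a\) is given by (\ref{EqLoop}), then
\(\beta_a-\beta_b=\delta_a(z_a+z_b)\in\Phi_L\). Otherwise
\(\beta_a-\beta_b=\delta_a(z_b-z_{p(a)})\). This is also in \(\Phi_L\), because
now \(p(a)=0\) can only happen when \(\Phi_L\) has type \(A\) or \(B\).
\medskip

In the two remaining cases no edge has class \(2\). So comparable nodes have
the same sign \(\delta\).

\emph{The maximum has class \(1\).} Suppose that \(p(a)\neq p(b)\). If each of
these nodes were a common ancestor of \(a\) and \(b\), both would be the nearest
common ancestor. So we may assume that \(p(a)\) is not an ancestor of \(b\).
Then \(p(a)\neq0\), the nodes \(p(a)\) and \(b\) are not comparable, and
\(\delta_{p(a)}=\delta_a\). The edge \(\langle e_{p(a)},e_b\rangle\) has class
\(1\) and \(T_a\subsetneq T_{p(a)}\), which contradicts maximality.

Hence \(p(a)=p(b)\). If \(\delta_a=\delta_b\), then
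\(\beta_a-\beta_b=\delta_a(z_a-z_b)\in\Phi_L\). If \(\delta_a\neq\delta_b\), the
common parent must be \(0\). Then \(\Phi_L\) does not have type \(C\), where
\(0\) has a single child. It does not have type \(A\) either, since the edge has
class \(1\). So it has type \(B\), and
\(\beta_a-\beta_b=\delta_a(z_a+z_b)\in\Phi_L\).
\medskip

\emph{All the edges have class zero.} In types \(B\) and \(C\) the tree is a path
starting at \(0\), with constant sign \(\delta\). After renumbering, \(\sigma\)
is given in \(L\) by \(0\leq\delta z_1\leq\cdots\leq\delta z_d\). In type \(A\)
the tree consists of at most two paths starting at \(0\), one for each sign. So
\(\sigma\) is given by a total ordering of \(0,y_1,\ldots,y_d\). In each case
\(\sigma\) is a chamber of \(\Phi_L\). By lemma~\ref{LemRestrict} these chambers
are cones of \(\Sigma_\Phi\).
\end{proof}

\section{Projective bundles.}

In this section \(k\) has characteristic zero, and the bases \(B,B'\) are smooth
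and projective. We write \(\PP(E)\) for the bundle of lines in a vector bundle
\(E\).

\begin{defn}
Let \(E,F\) be vector bundles on \(B,B'\), and let
\(\psi:B\dashrightarrow B'\) be birational. A birational map
\(\varphi:\PP(E)\dashrightarrow\PP(F)\) is \emph{linear over \(\psi\)} if it
commutes with the projections and is an isomorphism between the generic fibers.
\end{defn}

Such an isomorphism comes from a linear map over the function field.

\begin{rem} \label{RemBase}
Blowing-up commutes with flat base change. So if \(Z\to B\) is a blowing-up
sequence, then \(\PP(E)\times_BZ\to\PP(E)\) is one too. To factor a map which is
linear over the identity of \(B\), we may therefore replace \(B\) by any such
\(Z\).

We use two theorems of Hironaka \cite{Hir}. After a blowing-up sequence, a given
rational map from \(B\) to a projective variety becomes a morphism, and a given
divisor pulls back to a divisor with simple normal crossing support.
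\end{rem}

The variety used in the next proof is the join of a chain of lattices, as in
\cite{Mus,Fal}.

\begin{lem} \label{LemRankTwo}
Let \(E,F\) be bundles of rank two on \(B\). Every map
\(\varphi:\PP(E)\dashrightarrow\PP(F)\) which is linear over the identity has a
strong factorization.
\end{lem}

\begin{proof}
The map \(\varphi\) is a rational section of \(\PP(\Hom(E,F))\). By
\ref{RemBase} we may assume that it is a section. After twisting \(E\) by a line
bundle, \(\varphi\) is induced by a homomorphism \(u:E\to F\) which is nowhere
zero. By \ref{RemBase} again, we may assume that the divisor of \(\det u\) is a
sum \(D_1+\cdots+D_m\) of smooth prime divisors, with repetitions allowed.

Regard \(E\) as a subsheaf of \(F\) and set
\begin{equation*}
    E_j=E+F(-D_{j+1}-\cdots-D_m),\qquad j=0,\ldots,m.
\end{equation*}
Near any point some entry of \(u\) is a unit. So on a neighborhood \(U\) there
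are bases in which \(u\) is the diagonal matrix \((1,t_1\cdots t_m)\), where
\(t_j\) is a local equation of \(D_j\). If \(f,f'\) is the basis of \(F\), then
\(E_j\) is free with basis \(f,\ t_{j+1}\cdots t_mf'\). In particular \(E_0=E\)
and \(E_m=F\). Write the general line as the span of
\(f+s_jt_{j+1}\cdots t_mf'\). Then \(s_j\) is a fiber coordinate on
\(\PP(E_j)|_U=U\times\PP^1\), and
\begin{equation} \label{EqChain}
    s_j=t_j\,s_{j-1}.
\end{equation}

Let \(M_j\) be the closure of the common generic fiber in
\(\PP(E_0)\times_B\cdots\times_B\PP(E_j)\). It is the graph of the rational map
\(M_{j-1}\dashrightarrow\PP(E_j)\). We claim that \(M_j\to M_{j-1}\) is a
blowing-up with smooth center.

Over \(U\), cover \(M_{j-1}\) by the open sets \(\{s_{j-1}\neq\infty\}\) and
\(\{s_{j-1}\neq0\}\). On the first one \(s_j\) is regular. For the second one
set \(w=1/s_{j-1}\). For \(i<j\) the function
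\(1/s_i=t_{i+1}\cdots t_{j-1}w\) is regular on the chart
\(U\times\mathbb{A}^1\subset\PP(E_{j-1})\) with coordinate \(w\). So the second
open set is isomorphic to this chart. There \(s_j=t_j/w\), and its graph is the
blowing-up of the smooth subvariety \(\{t_j=w=0\}\). This subvariety is the
indeterminacy locus of the map to \(\PP(E_j)\), so the local centers glue. This
proves the claim.

Thus \(M_m\to\PP(E)\) is a blowing-up sequence. Now (\ref{EqChain}) also reads
\(1/s_{j-1}=t_j\cdot(1/s_j)\). The same argument, with the coordinates \(1/s_j\)
and the factors in reverse order, shows that \(M_m\to\PP(F)\) is a blowing-up
sequence.
\end{proof}

\begin{prop} \label{PropLift}
Let \(\varphi:\PP(E)\dashrightarrow\PP(F)\) be linear over \(\psi\). If \(\psi\)
has a strong factorization, then so does \(\varphi\).
\end{prop}

\begin{proof}
Pull back both bundles to the top of a strong factorization of \(\psi\). By
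\ref{RemBase} we may assume that \(B=B'\) and that \(\psi\) is the identity. We
use induction on the rank. Rank one is trivial and rank two is
lemma~\ref{LemRankTwo}.

For higher rank, choose a rational section of \(\PP(E)\) and take its image in
\(\PP(F)\). By \ref{RemBase} we may assume that both are sections, given by line
subbundles \(H\subset E\) and \(H'\subset F\). Blow up these two smooth
subvarieties.

The blowing-up of \(\PP(E)\) along \(\PP(H)\) is the projectivization of a
bundle of rank two on \(\PP(E/H)\), namely the preimage in \(E\) of the
tautological line. The same holds for \(F\). The map between the blowing-ups is
linear over the induced map
\(\bar\varphi:\PP(E/H)\dashrightarrow\PP(F/H')\), and \(\bar\varphi\) is linear
over the identity of \(B\). By induction \(\bar\varphi\) has a strong
factorization. We conclude by the case of rank two of the proposition.
\end{proof}

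\section{Strong factorization.}

We return to arbitrary characteristic.

\begin{alg} \label{Alg}
Let \(\Sigma\) be a \(\Phi\)-fan.
\begin{enumerate}
    \item Compute \(\inv(\tau)\) for the edges \(\tau\) of \(\Sigma\)
    (\ref{DefInv}).
    \item If no edge has positive class, stop.
    \item Otherwise choose any edge where \(\inv\) is maximal, replace
    \(\Sigma\) by its star subdivision along this edge, and go to step (1).
\end{enumerate}
\end{alg}

\begin{thm} \label{ThWeyl}
{\bf Factorization of the Weyl fan}

Let \(\Phi\) have type \(A_n\), \(B_n\) or \(C_n\).
\begin{enumerate}
    \item For every \(\Phi\)-fan \(\Sigma\), algorithm~\ref{Alg} stops after
    fewer than \(3^n\) subdivisions. Its output is the subfan of \(\Sigma_\Phi\)
    with support \(|\Sigma|\).

    \item Every birational morphism \(f:X(\Sigma_\Phi)\to X\) to a smooth variety
    is a composition of blowing-ups along smooth centers of codimension two.
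\end{enumerate}
\end{thm}

\begin{proof}
Let \(\tau=\langle e_a,e_b\rangle\) be the edge chosen in step (3), and let
\(\sigma\in\Sigma\) contain it. Then \(\tau\) maximizes \(\inv\) among the edges
of \(\sigma\). By \ref{PropDescent}(2) and \ref{LemRestrict}(2), the form
\(\beta_a-\beta_b\) is the restriction of a root. So the two halves of
\(\sigma\) in \ref{NoteStar} are \(\Phi\)-cones, and the subdivided fan is again
a \(\Phi\)-fan.

Each step adds a new ray, which is a ray of \(\Sigma_\Phi\) by \ref{LemUnion}.
Such a ray contains a nonzero vector with coordinates in \(\{0,\pm1\}\), so there
are fewer than \(3^n\) of them. When the algorithm stops, all the cones belong
to \(\Sigma_\Phi\) by \ref{PropDescent}(1). This proves (1).

In (2), the morphism \(f\) is proper and \(f_*\OO=\OO_X\), since \(X\) is normal.
By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of a connected
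algebraic group descends along such a morphism. So the torus acts on \(X\) and
\(f\) is equivariant. The largest open set over which \(f\) is an isomorphism is
invariant, hence \(f\) embeds the torus as an open orbit. Thus \(X=X(\Sigma)\)
for a regular fan \(\Sigma\) in \(N\) which is refined by \(\Sigma_\Phi\). By
\ref{LemUnion} it is a \(\Phi\)-fan, and (1) applies.
\end{proof}

\begin{thm} \label{ThOda}
{\bf Oda's conjecture in classical type}

Let \(\Phi\) have type \(A_n\), \(B_n\), \(C_n\) or \(D_n\). Let \(\Sigma\) and
\(\Sigma'\) be \(\Phi\)-fans with the same support. Then they have a common
refinement which is obtained from each of them by star subdivisions along edges.
In particular \(X(\Sigma)\dashrightarrow X(\Sigma')\) has a strong factorization
with combinatorial centers.
\end{thm}

\begin{proof}
By remark~\ref{RemD} type \(D\) reduces to type \(C\). By \ref{ThWeyl}(1) the
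output of the algorithm depends only on the support.
\end{proof}

For example, the normal fan of a smooth polytope whose edges are parallel to
roots is a complete \(\Phi\)-fan. So the toric varieties of any two such
polytopes have a common blowing-up sequence. Since the fans need not be complete,
there are also consequences for varieties which are not toric.

\begin{note}
Let \(U\) be the complement of \(n+1\) hyperplanes with empty intersection in a
projective space, embedded in the torus \(T\) of dimension \(n\). Its
tropicalization is the support of a subfan \(\Sigma_U\) of the Weyl fan of type
\(A_n\) \cite{AK}. For a fan \(\Sigma\) with this support, let \(U_\Sigma\) be the
closure of \(U\) in \(X(\Sigma)\). Then \(U_\Sigma\) is complete, and the
multiplication map \(T\times U_\Sigma\to X(\Sigma)\) is smooth and surjective
\cite{Tev,LQ}. For \(\Sigma=\Sigma_U\) one obtains the maximal wonderful model of
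\cite{DCP95}.
\end{note}

\begin{cor}
Let \(\Sigma\) be any regular fan which is refined by \(\Sigma_U\). Then the
morphism from the maximal wonderful model to \(U_\Sigma\) is a blowing-up
sequence. So the map between any two such compactifications of \(U\) has a strong
factorization.
\end{cor}

\begin{proof}
By \ref{LemUnion} and \ref{ThWeyl}, the fan \(\Sigma_U\) is obtained from
\(\Sigma\) by star subdivisions along edges. Let \(\Sigma_2\) be obtained from
\(\Sigma_1\) by one of them. The base change of
\(T\times U_{\Sigma_1}\to X(\Sigma_1)\) is smooth over \(X(\Sigma_2)\). So it is
the closure of its part over the torus, that is, \(T\times U_{\Sigma_2}\). Since
blowing-up commutes with smooth base change,
\(U_{\Sigma_2}\to U_{\Sigma_1}\) is the blowing-up of the intersection of
\(U_{\Sigma_1}\) with the toric center, and this intersection is smooth.
\end{proof}

The second class of maps comes from proposition~\ref{PropLift}. We also use
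\cite[Theorem 3]{TZ}: in characteristic zero, every birational map between smooth
projective threefolds has a strong factorization. It is needed only when the base
has dimension three.

\begin{thm} \label{ThTower}
{\bf Triangular maps}

Assume that \(k\) has characteristic zero. Let \(X_r\to\cdots\to X_0\) and
\(Y_r\to\cdots\to Y_0\) be towers of projective bundles over smooth projective
varieties. Let \(\varphi_i:X_i\dashrightarrow Y_i\) be birational maps, with
\(\varphi_i\) linear over \(\varphi_{i-1}\) for \(i\geq1\). If \(\dim X_0\leq3\),
or if \(\varphi_0\) is one of the maps of theorem~\ref{ThOda}, then \(\varphi_r\)
has a strong factorization.

In particular, a Cremona transformation of \(\PP^n\) has a strong factorization if
it maps each subfield \(k(x_1,\ldots,x_i)\), \(3\leq i\leq n\), onto itself. This
includes all de Jonqui\`eres transformations, which preserve these subfields for
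every \(i\geq1\).
\end{thm}

\begin{proof}
The map \(\varphi_0\) has a strong factorization by the classical case of
dimension at most two, by \cite{TZ}, or by theorem~\ref{ThOda}. Apply
proposition~\ref{PropLift} \(r\) times.

For the last assertion let \(n\geq4\). The linear projection
\(\PP^n\dashrightarrow\PP^{n-1}\) which forgets \(x_n\) becomes a projective
bundle after blowing up its center. By induction and \ref{RemBase}, some
blowing-up sequence turns \(\PP^n\) into a tower of \(\PP^1\)-bundles over
\(\PP^3\) with function fields \(k(x_1,\ldots,x_i)\). The given transformation
induces a birational map at each level. Each one is linear over the previous one,
because a birational map between projective lines over a field is an isomorphism.
\end{proof}

We finish by comparing theorem~\ref{ThOda} with the general conjecture. Define the
\emph{length} of an integral form \(\sum a_ix_i\) to be \(\sum|a_i|\). In type
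\(B\), the theorem is Oda's conjecture for the regular fans in \(\ZZ^n\) whose cones
are defined by forms of length at most two.

\begin{prop} \label{PropThree}
Assume that Oda's conjecture holds, for all \(n\), for the regular fans in
\(\ZZ^n\) whose cones are defined by forms of length at most three. Then it holds
for all regular fans.
\end{prop}

\begin{proof}
Let \(\Sigma,\Sigma'\) be regular fans in \(\ZZ^n\) with the same support. Choose
integral forms \(m_1,\ldots,m_r\) with the following properties: \(m_i=x_i\) for
\(i\leq n\); each later \(m_l\) equals \(m_i\pm m_j\) for some \(i,j<l\); and each
cone of the two fans is defined by some of the inequalities \(m_l\geq0\).

The map \((m_1,\ldots,m_r)\) identifies \(\ZZ^n\) with the direct summand of
\(\ZZ^r\) given by the equations \(x_l=x_i\pm x_j\). The images of \(\Sigma\) and
\(\Sigma'\) are regular fans defined by forms of length at most three. Their star
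subdivisions correspond to those of \(\Sigma\) and \(\Sigma'\).
\end{proof}

\begin{exmp}
Let \(\Sigma\) be the fan of faces of
\(\sigma=\{0\leq x_1\leq x_2,\ x_3\leq x_2\}\subset\RR^3\). Its generators are
\begin{equation*}
    e_1=(1,1,1),\qquad e_2=(0,1,1),\qquad e_3=(0,0,-1),
\end{equation*}
and the dual forms are \(x_1\), \(x_2-x_1\) and \(x_2-x_3\). We have
\begin{equation*}
    \inv\langle e_1,e_2\rangle=(0,0),\qquad
    \inv\langle e_1,e_3\rangle=(2,-2),\qquad
    \inv\langle e_2,e_3\rangle=(2,-1).
\end{equation*}
Both \(e_1+e_3\) and \(e_2+e_3\) span rays of the Weyl fan, but the order matters.
Inserting \(e_1+e_3\) first would create a wall in the plane \(x_1-x_2+x_3=0\), and
then the Weyl fan could never be reached.

The algorithm inserts \((0,1,0)\) and then \((1,1,0)\). In type \(A_3\) it stops
here, with three chambers. In type \(B_3\) the edge
\(\langle(1,1,0),e_3\rangle\) has the value \((1,3)\), so the algorithm goes on. It
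inserts \((1,1,-1)\) and \((0,1,-1)\), and stops with the five chambers contained
in \(\sigma\).
\end{exmp}

\end{document}
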